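\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\newcommand{\Proof}{\noindent{\sc Proof}: }
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\begin{document}

\begin{center}
{\bf\LARGE On explicit tests for measurable filters}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bartoszy\'nski characterized the filters on $\omega$ that are measurable
for a product measure by means of independent tests. We show that the
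tests can always be chosen to satisfy a first moment bound as well, up to
a factor $(\log 2m)^\eps$ for each point of an $m$-element set. This factor
can be omitted for ultrafilters. It can be omitted for all filters when the
probabilities decay like a power of $1/\log n$. Under Martin's Axiom both
the factor and the rate of decay are optimal.
\end{abstract}

This paper strengthens the structure theorem for measurable filters proved
in [Ba]. Section 1 recalls that theorem and prepares two finite covering
lemmas. Section 2 contains the main result, Theorem \ref{main}.
Ultrafilters are treated in section 3, and section 4 gives examples that
mark the limits of these results.

All filters are proper filters on $\omega$ containing the cofinite sets,
and are regarded as subsets of $2^\omega$. Logarithms are to base $2$. For
numbers $s_i\in(0,1)$, $\mu_{\hat s}$ is the law of a random set that
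contains each $i$ independently with probability $s_i$, and
$s(a)=\prod_{i\in a}s_i$ for finite $a$. The symbol $\hat p$ always stands
for a sequence with $p_i\in(0,\frac12]$. For a family $\A$ of finite sets
put
$$\up\A=\{X\subseteq\omega:\exists a\in\A\ \ a\subseteq X\}.$$
The number $\mu_{\hat s}\up\A$ is nondecreasing in each $s_i$. A
{\em weight} is a nonnegative real function $\lambda$ on the nonempty
finite subsets of some set, and we write
$\lambda[X]=\sum_{b\subseteq X}\lambda(b)$.

\section{Introduction}

We first describe what is known and what will be added to it.

\medskip
{\sc Definition}
$(\A_n)_{n\in\omega}$ is a {\em sequence of tests} for a filter $\F$ if
there is a partition of $\omega$ into finite {\em blocks} $I_n$ such that
\begin{enumerate}
\item $\A_n$ is a family of nonempty subsets of $I_n$,
\item every $X\in\F$ belongs to $\up{\A_n}$ for infinitely many $n$.
\end{enumerate}
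These properties survive if we {\em merge} finite runs of consecutive
blocks, taking unions of the corresponding tests. They also survive if we
{\em discard} finitely many tests, replacing them by the empty family.

\begin{theorem}[Bartoszy\'nski {[Ba, 1.1 and 2.3]}]\label{bart}
A filter is $\mu_{\hat p}$-measurable iff it is $\mu_{\hat p}$-null iff it
has a sequence of tests with
\begin{equation}\label{meas}
\sum_n\mu_{\hat p}\up{\A_n}<\infty .
\end{equation}
\end{theorem}

Talagrand [T2] later streamlined the proof for Lebesgue measure, and [BS]
shows that arbitrary null sets cannot be covered by independent tests.
Condition (\ref{meas}) involves the measures of complicated events, and it
puts no bound on the number of sets of a given size in the tests. Call the
tests {\em $\hat p$-explicit} if they satisfy the stronger condition
\begin{equation}\label{expl}
\sum_n\sum_{a\in\A_n}p(a)<\infty .
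\end{equation}
The question whether (\ref{expl}) can take the place of (\ref{meas}) is
raised in [Ba] and answered there by the following example.

\begin{theorem}[Talagrand, see {[Ba, 2.8]}]\label{tal}
Under CH, some Lebesgue measurable filter has no explicit tests for the
constant sequence $p_i=\frac12$.
\end{theorem}

We determine how much of (\ref{expl}) is nevertheless true.
\begin{itemize}
\item For every $\hat p$, every measurable filter and every $\eps>0$, there
are tests that satisfy (\ref{meas}) and also satisfy (\ref{expl}) with
$p(a)$ divided by $(\log2|a|)^{\eps|a|}$ (Theorem \ref{main}).
\item If $\sum_i2^{-p_i^{-k}}<\infty$ for some $k$, then (\ref{expl})
itself characterizes the measurable filters (Theorem \ref{fast}).
\item For every $\hat p$, (\ref{expl}) characterizes the measurable
ultrafilters (Theorem \ref{ultra}).
\item Under $\mathfrak p=\mathfrak c$, the exponent $\eps$ cannot be made to
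tend to $0$, and the above condition on $\hat p$ is necessary
(Corollary \ref{sharp}).
\item Theorem \ref{tal} holds in ZFC, with an $F_\sigma$ filter
(Theorem \ref{zfc}).
\end{itemize}

Besides Theorem \ref{bart}, the only substantial result used without proof
is the selector process theorem.

\begin{theorem}[Park and Pham {[PP2, Theorem 1.4]}]\label{selector}
There is a constant $K\ge1$ with the following property. Let $V$ be
finite, let $0<q<1$, and let $R\subseteq V$ contain each point
independently with probability $q$. Let $\mathcal S$ be a family of subsets
of $V$. For $S\in\mathcal S$ let $x_S:V\to[0,\infty)$ satisfy
$\sum_{i\in S}x_S(i)\ge1$. If
$$\E\max_{S\in\mathcal S}\sum_{i\in R}x_S(i)<\frac1K,$$
then there is a family $\G$ with $\sum_{g\in\G}q^{|g|}\le\frac12$ such that
every $S\in\mathcal S$ contains a member of $\G$.
\end{theorem}

We use it to turn weights into families of sets. The method is that of
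Dubroff, Kahn and Park [DKP], Pham [Ph] and Park [P]. For constant $s_i$
much sharper roundings are given in [P] and [O], but a power loss is
harmless here.

\begin{lemma}\label{round}
There is a constant $C\ge1$ with the following property. Let $I$ be finite,
let $s_i\in(0,\frac12]$ for $i\in I$, and let $\lambda$ be a weight on $I$
with $\gamma=\sum_b\lambda(b)s(b)\le1$. Then there is a family $\G$ of
nonempty subsets of $I$ such that $\sum_{g\in\G}s(g)^C\le\gamma$ and every
$S\subseteq I$ with $\lambda[S]\ge1$ contains a member of $\G$.
\end{lemma}
\Proof
Put $\eta=1/(3K)$. Fix a positive integer $d$ such that $q=2^{-d}$
satisfies $2q^\eta\le\eta/2$, and let $C=2d$.

Consider first a weight $\kappa$ on a finite set $V$ with
$\sum_b\kappa(b)2^{-|b|}\le1$. For $S\subseteq V$ with $\kappa[S]\ge1$ let
$$x_S(i)=\frac1{\kappa[S]}\sum_{b:\ i\in b\subseteq S}\frac{\kappa(b)}{|b|}.$$
Then $\sum_{i\in S}x_S(i)=1$, and for every $R\subseteq V$
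$$\sum_{i\in R}x_S(i)=\frac1{\kappa[S]}\sum_{b\subseteq S}\kappa(b)
\frac{|b\cap R|}{|b|}\le\eta+\sum_{b:\ |b\cap R|\ge\eta|b|}\kappa(b).$$
The right side does not depend on $S$. For $R$ as in \ref{selector},
$$\Pr(|b\cap R|\ge\eta|b|)\le2^{|b|}q^{\eta|b|}\le\eta2^{-|b|},$$
so the right side has mean at most $2\eta<1/K$. Hence there is $\G'$ with
$\sum_{g'\in\G'}2^{-d|g'|}\le\frac12$ such that every $S$ with
$\kappa[S]\ge1$ contains a member of $\G'$. In particular
$\emptyset\notin\G'$.

Now let $\lambda$ be as in the lemma. We may assume $\gamma>0$. Let
$l_i=\lceil\log(1/s_i)\rceil$, so that $s_i^2\le2^{-l_i}\le s_i$. Replace
each $i\in I$ by $l_i$ clones, and let $V$ consist of
$N=\lfloor1/\gamma\rfloor$ disjoint copies of the resulting set. In each
copy give weight $\lambda(b)$ to the set of all clones of points of $b$.
This defines a weight $\kappa$ with
$\sum_b\kappa(b)2^{-|b|}\le N\gamma\le1$, so we obtain $\G'$ as above.

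For one of the copies, the members of $\G'$ inside it contribute at most
$1/(2N)\le\gamma$ to $\sum2^{-d|g'|}$. Let $\G$ consist of their
projections to $I$. If $g'$ projects to $g$, then $s(g)^2\le2^{-|g'|}$,
which gives the required bound. If $\lambda[S]\ge1$, the set of clones of
points of $S$ in the chosen copy contains a member of $\G'$. So $S$
contains a member of $\G$.\QED

For $m\ge1$ and nonempty finite $b\subseteq\omega$ define
$$L(m)=80(\log2m)^2,\qquad w(b)=p(b)L(|b|)^{-|b|},\qquad w(\emptyset)=1.$$
The next lemma is the minimal fragment argument from Park and Pham's proof
of the Kahn--Kalai conjecture [PP1]; see [PV] for unequal probabilities. We
give the proof because we need to control how $\A^*$ is related to $\A$.

\begin{lemma}\label{frag}
Let $I\subseteq\omega$ be finite. On a single probability space there are a
random set $W\subseteq I$ and random families $\A^*$, one for each family
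$\A$ of subsets of $I$, such that
\begin{enumerate}
\item the events $i\in W$ are independent and $\Pr(i\in W)\le p_i/6$,
\item every member of $\A$ contains a member of $\A^*$, and every member of
$\A^*$ is contained in a member of $\A$,
\item $b\cup W\in\up\A$ for every $b\in\A^*$,
\item $\E\sum_{b\in\A^*}w(b)\le2\mu_{\hat p}\up\A$.
\end{enumerate}
\end{lemma}
\Proof
Fix $J\ge0$ with $|I|<2^{J+1}$. Let $W_0,\dots,W_J$ be independent, where
$W_j$ contains each $i\in I$ independently with probability
$p_i/(10(j+1)^2)$. Their union $W$ satisfies 1), since $\pi^2/60<1/6$.

Put $\HH_J=\A$. For $j=J,\dots,0$ take the inclusion-minimal members of
$\{h\setminus W_j:h\in\HH_j\}$. Let $\mathcal M_j$ consist of those of size
at least $2^j$, and let $\HH_{j-1}$ consist of the others. Thus $\HH_j$
depends only on $W_{j+1},\dots,W_J$, its members have size less than
$2^{j+1}$, and $\HH_{-1}\subseteq\{\emptyset\}$. Let
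$\A^*=\HH_{-1}\cup\bigcup_j\mathcal M_j$. Every member of $\A$ contains a
member of $\A^*$. By downward induction, every member $h$ of any $\HH_j$ or
$\mathcal M_j$ lies in a member of $\A$ and satisfies $h\cup W\in\up\A$.
This proves 2) and 3).

For 4), fix $j$, condition on $W_{j+1},\dots,W_J$, and write
$u_i=\Pr(i\in W_j)$. For each $Z\subseteq I$ in $\up{\HH_j}$ choose
$h_Z\in\HH_j$ with $h_Z\subseteq Z$. Suppose that $b\in\mathcal M_j$ when
$W_j=V$, and let $Z=V\cup b$. Then $Z\in\up{\HH_j}$, $V=Z\setminus b$ and
$$\Pr(W_j=V)\,u(b)\le\Pr(W_j=Z).$$
Also $h_Z\setminus V\subseteq b$, so minimality gives
$b=h_Z\setminus V\subseteq h_Z$. Hence each $Z$ comes from at most
$4^{2^j}$ pairs $(V,b)$, and
$$\E\sum_{b\in\mathcal M_j}u(b)\le4^{2^j}\Pr(W_j\in\up{\HH_j}).$$
For $b\in\mathcal M_j$ we have $L(|b|)\ge80(j+1)^2$, so
$w(b)\le8^{-2^j}u(b)$. Now remove the conditioning. Each of the events
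$W_j\in\up{\HH_j}$ and $\emptyset\in\HH_{-1}$ implies $W\in\up\A$.
Therefore
$$\E\sum_{b\in\A^*}w(b)\le\Big(1+\sum_j2^{-2^j}\Big)\Pr(W\in\up\A)
\le2\mu_{\hat p}\up\A.$$
\QED

\section{Measurable filters}

We come to the strengthening of Theorem \ref{bart}.

\begin{theorem}\label{main}
Let $\eps>0$. A filter $\F$ is $\mu_{\hat p}$-measurable iff it has a
sequence of tests $(\A_n)$ such that $\sum_n\mu_{\hat p}\up{\A_n}<\infty$
and
\begin{equation}\label{logeps}
\sum_n\sum_{a\in\A_n}\ \prod_{i\in a}\frac{p_i}{(\log2|a|)^{\eps}}<\infty .
\end{equation}
\end{theorem}
\Proof
$\leftarrow$ Apply the Borel--Cantelli lemma.

$\rightarrow$ Lemma \ref{frag} will give (\ref{logeps}) with $L(|a|)$ in the
denominator. For general increasing families the logarithm in the
Kahn--Kalai theorem cannot be reduced, so to go further we must use that
$\F$ is closed under intersections. We need three lemmas. The first lets us
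increase the probabilities. Its use of Fubini's theorem follows an idea of
Talagrand [T1].

\begin{lemma}\label{root}
If $\F$ is $\mu_{\hat p}$-measurable and $s_i=\sqrt{p_i}$, then $\F$ has a
sequence of tests with $\sum_n\mu_{\hat s}\up{\A_n}<\infty$.
\end{lemma}
\Proof
By \ref{bart} and merging, there are tests with
$\mu_{\hat p}\up{\A_n}\le4^{-n}$. Write
$\A_n|X=\{a\in\A_n:a\subseteq X\}$ and let
$$\A_n'=\{t\subseteq I_n:\mu_{\hat s}\up{\A_n|t}>2^{-n}\}.$$
This family is upward closed in $I_n$ and omits $\emptyset$. The
intersection of two independent sets with law $\mu_{\hat s}$ has law
$\mu_{\hat p}$, so Markov's inequality gives
$\mu_{\hat s}\up{\A_n'}\le2^{-n}$. If $(\A_n')$ is a sequence of tests for
$\F$, it is as required. If not, some $X_0\in\F$ satisfies
$\mu_{\hat s}\up{\A_n|X_0}\le2^{-n}$ for almost all $n$. Then $(\A_n|X_0)$
is as required, because $X\cap X_0\in\F$ for all $X\in\F$.\QED

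The second lemma lowers exponents at the price of introducing weights.

\begin{lemma}\label{expo}
Fix a partition of $\omega$ into finite blocks and a weight $\kappa$
supported on subsets of the blocks. Let $v$ map the nonempty finite sets
into $(0,1]$. Assume that $\sum_b\kappa(b)v(b)<\infty$ and that
$\kappa[X]=\infty$ for all $X\in\F$. Then for every $\theta>0$ there are
merged blocks $I_n$ and a weight $\lambda$, vanishing wherever $\kappa$
does, such that
\begin{enumerate}
\item $\sum_b\lambda(b)v(b)^\theta\le\frac12$,
\item for every $X\in\F$, $\lambda[X\cap I_n]\ge1$ for infinitely many $n$.
\end{enumerate}
\end{lemma}
\Proof
Fix an integer $k\ge1/\theta$. Let $j\in\omega$ be least such that
$$\sum_{b\subseteq X_0}\kappa(b)v(b)^{j/k}<\infty
\quad\hbox{for some }X_0\in\F.$$
By the assumptions $1\le j\le k$. Put
$\lambda_0(b)=\kappa(b)v(b)^{(j-1)/k}$ for $b\subseteq X_0$, and
$\lambda_0(b)=0$ otherwise. Then $\sum_b\lambda_0(b)v(b)^\theta<\infty$.
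For $X\in\F$ we have $X\cap X_0\in\F$, so $\lambda_0[X]=\infty$ by the
minimality of $j$.

Merge the blocks so that
$\sum_{b\subseteq I_n}\lambda_0(b)v(b)^\theta\le4^{-n}/2$ for $n\ge1$. Let
$\lambda(b)=2^n\lambda_0(b)$ if $b\subseteq I_n$ and $n\ge1$, and let
$\lambda(b)=0$ otherwise. Then 1) holds. If 2) failed for $X$, we would have
$\lambda_0[X\cap I_n]<2^{-n}$ for almost all $n$, and so
$\lambda_0[X]<\infty$.\QED

Lemma \ref{round} would turn these weights back into tests, but we would
lose control of (\ref{meas}) and of the sizes of the sets. The third lemma
avoids this. It produces sets $g$ that nearly contain one of the original
sets $b$.

\begin{lemma}\label{near}
Let $I$, $s_i$, $\lambda$, $\gamma$ be as in \ref{round}, with
$\gamma\le\frac12$, and let $0<\delta\le1$. There is a family $\G$ of
nonempty subsets of $I$ such that
\begin{enumerate}
\item $\sum_{g\in\G}s(g)^{2C/\delta}\le2\gamma$,
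\item every $S\subseteq I$ with $\lambda[S]\ge1$ contains some $g\in\G$ and
some $b$ with $\lambda(b)>0$ and $s(b\setminus g)\ge s(g)^\delta$.
\end{enumerate}
\end{lemma}
\Proof
For $g\subseteq I$ define a weight $\lambda_g$ on $I\setminus g$ by
$$\lambda_g(t)=\sum_{b:\ b\setminus g=t}\lambda(b)\quad\hbox{if }
s(t)<s(g)^\delta,\qquad \lambda_g(t)=0\quad\hbox{otherwise}.$$
The inequality $s(t)<s(g)^\delta$ forces $t\ne\emptyset$. For
$b\setminus g=t$ it also gives $s(b)\ge s(t)s(g)\ge s(t)^{2/\delta}$. Hence
$\sum_t\lambda_g(t)s(t)^{2/\delta}\le\gamma$. Apply \ref{round} to
$\lambda_g$ and the numbers $s_i^{2/\delta}$. We get a family
$\mathcal T_g$ of nonempty subsets of $I\setminus g$ with
$\sum_{t\in\mathcal T_g}s(t)^{2C/\delta}\le\gamma$. Let
$$\G_0=\{\emptyset\},\qquad
\G_{j+1}=\{g\cup t:g\in\G_j,\ t\in\mathcal T_g\},\qquad
\G=\bigcup_{j\ge1}\G_j.$$
By induction $\sum_{g\in\G_j}s(g)^{2C/\delta}\le\gamma^j$, which proves 1).

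Given $S$ as in 2), take a maximal $g\subseteq S$ in
$\G\cup\{\emptyset\}$. Then $S\setminus g$ contains no member of
$\mathcal T_g$, so $\lambda_g[S\setminus g]<1\le\lambda[S]$. Thus some
$b\subseteq S$ with $\lambda(b)>0$ is not counted in
$\lambda_g[S\setminus g]$, that is, $s(b\setminus g)\ge s(g)^\delta$. Since
$s(b)<1$, this also shows that $g\ne\emptyset$.\QED

We now prove the theorem. Assume, as we may, that $\eps\le1$, and put
$$\delta=\frac\eps6,\qquad\theta=\frac{\delta^2}{4C},\qquad
c(a)=p(a)(\log2|a|)^{-\eps|a|}.$$
So $c(a)$ is the term of the series (\ref{logeps}). Write $\nu_t$ for the
product measure with probabilities $tp_i$.

\medskip
{\sc Step 1}
Since $\frac43p_i\le\sqrt{p_i}$, Lemma \ref{root} gives tests with
$\sum_n\nu_{4/3}\up{\A_n}<\infty$. Apply \ref{frag} in each block. If
$Y\in\up{\A_n^*}$ then $Y\cup W\in\up{\A_n}$, so
$\E\,\nu_{7/6}\up{\A_n^*}\le\nu_{4/3}\up{\A_n}$. Hence some value $\B_n$ of
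$\A_n^*$ satisfies
$$\nu_{7/6}\up{\B_n}+\sum_{b\in\B_n}w(b)\le3\nu_{4/3}\up{\A_n}.$$
Only finitely many $\B_n$ contain $\emptyset$. After discarding them,
$(\B_n)$ is a sequence of tests for $\F$ and
\begin{equation}\label{step1}
\sum_n\nu_{7/6}\up{\B_n}<\infty,\qquad\sum_n\sum_{b\in\B_n}w(b)<\infty .
\end{equation}
Apply \ref{expo} with $v=w$ and with $\kappa$ the indicator function of
$\bigcup_n\B_n$. We obtain a weight $\lambda$. From now on $I_n$ and $\B_n$
denote the merged blocks and tests, which still satisfy (\ref{step1}).

\medskip
{\sc Step 2}
Fix $m_0\ge1$ such that
$$L(m)^{-\theta}\le\tfrac12\quad\hbox{and}\quad\log(m/2)\ge L(m)^{1/3}
\qquad\hbox{for all }m\ge m_0.$$
Put $w_m(a)=p(a)L(m)^{-|a|}$. For $m_0\le m\le|I_n|$ let
$\lambda_{n,m}(b)=2^m\lambda(b)$ if $b\in\B_n$ and $|b|=m$, and let
$\lambda_{n,m}(b)=0$ otherwise. For $|b|=m$ we have $w_m(b)=w(b)$ and
$w(b)^\theta\le2^{-m}$. So the numbers
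$\gamma_{n,m}=\sum_b\lambda_{n,m}(b)w_m(b)^{2\theta}$ satisfy
\begin{equation}\label{gam}
\sum_{n,m}\gamma_{n,m}\le\sum_b\lambda(b)w(b)^\theta\le\tfrac12 .
\end{equation}
Apply \ref{near} to $\lambda_{n,m}$ and
$s_i=(p_i/L(m))^{2\theta}\le\frac12$. This gives a family $\G_{n,m}$ of
nonempty subsets of $I_n$ with
\begin{equation}\label{gcost}
\sum_{g\in\G_{n,m}}w_m(g)^\delta\le2\gamma_{n,m}.
\end{equation}
For $g\in\G_{n,m}$ let
$$\HH_{m,g}=\{b\setminus g:\ b\in\B_n,\ |b|=m,\
w_m(b\setminus g)\ge w_m(g)^\delta\}.$$
Every $S\subseteq I_n$ with $\lambda_{n,m}[S]\ge1$ contains some
$g\in\G_{n,m}$ together with a member of $\HH_{m,g}$.

\medskip
{\sc Step 3}
Apply \ref{frag} in $I_n$ once more, with one random set $W$ for all the
families $\HH_{m,g}$. Define the random family
$$\D_n=\{b\in\B_n:|b|<m_0\}\cup
\{g\cup h:\ m_0\le m\le|I_n|,\ g\in\G_{n,m},\ h\in\HH_{m,g}^*\}.$$

Whatever the outcomes are, $(\D_n)$ is a sequence of tests for $\F$.
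Indeed, suppose that $\lambda[X\cap I_n]\ge1$ and that $X$ contains no
$b\in\B_n$ with $|b|<m_0$. Then
$\sum_m2^{-m}\lambda_{n,m}[X\cap I_n]\ge1$, so
$\lambda_{n,m}[X\cap I_n]\ge1$ for some $m$. By Step 2 and part 2) of
\ref{frag}, $X\in\up{\D_n}$.

By part 3) of \ref{frag}, $a\cup W\in\up{\B_n}$ for every $a\in\D_n$. As in
Step 1 it follows that
\begin{equation}\label{dmeas}
\E\,\mu_{\hat p}\up{\D_n}\le\nu_{7/6}\up{\B_n}.
\end{equation}

\begin{claim}
If $g\in\G_{n,m}$ and $h\in\HH_{m,g}^*$, then
$c(g\cup h)\le w_m(g)^\delta\,w(h)$.
\end{claim}
\Proof
Choose $b$ with $|b|=m$, $h\subseteq b\setminus g$ and
$w_m(b\setminus g)\ge w_m(g)^\delta$. Then
$$p(h)\le w(h)L(m)^{|b\setminus g|}\le\frac{w(h)}{w_m(b\setminus g)}
\le w(h)\,w_m(g)^{-\delta}.$$
Since $g$ and $h$ are disjoint, $c(g\cup h)\le c(g)p(h)$. So it suffices to
prove that $c(g)\le w_m(g)^{2\delta}=w_m(g)^{\eps/3}$.

If $|g|\ge m/4$, then $\log2|g|\ge L(m)^{1/3}$ and
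$$c(g)\le p(g)L(m)^{-\eps|g|/3}\le w_m(g)^{\eps/3}.$$
If $|g|<m/4$, then $|b\setminus g|\ge3|g|$, and so
$w_m(g)\le w_m(g)^\delta\le w_m(b\setminus g)\le L(m)^{-3|g|}$. Therefore
$$c(g)\le p(g)=w_m(g)L(m)^{|g|}\le w_m(g)^{2/3}\le w_m(g)^{\eps/3}.$$
\QED

For $|b|<m_0$ we have $c(b)\le p(b)\le L(m_0)^{m_0}w(b)$. Together with the
claim, part 4) of \ref{frag}, (\ref{gcost}) and (\ref{dmeas}), this gives
$$\E\Big(\mu_{\hat p}\up{\D_n}+\sum_{a\in\D_n}c(a)\Big)\le
\nu_{7/6}\up{\B_n}+L(m_0)^{m_0}\sum_{b\in\B_n}w(b)+4\sum_m\gamma_{n,m}.$$
By (\ref{step1}) and (\ref{gam}) the right side is summable in $n$. For each
$n$ fix an outcome for which the quantity in parentheses is at most its
mean. The resulting tests $(\D_n)$ satisfy both conditions of Theorem
\ref{main}.\QED

For Lebesgue measure the theorem bounds the number of sets in the tests.

\begin{corollary}
Let $\eps>0$. Every Lebesgue measurable filter has tests satisfying
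(\ref{meas}) such that, for all large $m$, $\bigcup_n\A_n$ has at most
$(\log m)^{\eps m}$ members of size $m$.
\end{corollary}
\Proof
Use \ref{main} with $\eps/2$. The number of members of size $m$ is then
$O(2^m(\log2m)^{\eps m/2})$.\QED

When $p_i$ tends to $0$ fast enough, the logarithm disappears.

\begin{theorem}\label{fast}
Suppose that
\begin{equation}\label{decay}
\sum_i2^{-p_i^{-k}}<\infty\quad\hbox{for some integer }k\ge1 .
\end{equation}
Then a filter is $\mu_{\hat p}$-measurable iff it has $\hat p$-explicit
tests.
\end{theorem}
\Proof
Explicit tests satisfy (\ref{meas}), which gives one direction. Let $\F$ be
$\mu_{\hat p}$-measurable and put $r_i=\min(\sqrt{p_i},\frac12)$. By
\ref{root}, $\F$ is $\mu_{\hat r}$-null. Apply \ref{main} to $\hat r$ and
$\eps=1/(4k)$. By (\ref{decay}), after discarding finitely many tests, the
set $Q$ of points that occur in the tests satisfies
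$\sum_{i\in Q}2^{-p_i^{-k}}\le\frac14$ and $r_i=\sqrt{p_i}$ for $i\in Q$.

Let $a\subseteq Q$ have $m\ge1$ elements. Each $i$ with $p_i^{-k}<\log2m$
contributes more than $1/(2m)$ to the last sum. So at least $m/2$ points of
$a$ satisfy $p_i\le(\log2m)^{-1/k}$, and $r(a)\le(\log2m)^{-\eps m}$. Hence
$p(a)=r(a)^2\le r(a)(\log2m)^{-\eps m}$. Thus (\ref{logeps}) for $\hat r$
implies (\ref{expl}) for $\hat p$.\QED

For example, (\ref{decay}) holds if there is $\alpha>0$ such that
$p_i\le(\log i)^{-\alpha}$ for all large $i$.

\section{Measurable ultrafilters}

For ultrafilters no assumption on $\hat p$ is needed.

\begin{theorem}\label{ultra}
An ultrafilter $\U$ is $\mu_{\hat p}$-measurable iff it has
$\hat p$-explicit tests.
\end{theorem}
\Proof
Again only the implication from left to right needs an argument. We use
Li's solution of the fractional form of Talagrand's discrete convexity
problem; for the integral form see [HST] and [O]. Li states it for constant
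$p_i$. His proof, which we reproduce, works in general.

\begin{lemma}[Li {[Li]}]\label{li}
Let $\D$ be a family of subsets of a finite set $I\subseteq\omega$. Suppose
that $\D$ has measure $\alpha>0$ for the product measure on $2^I$ given by
$\hat p$. Then there is a weight $\kappa$ on $I$ such that
$\sum_b\kappa(b)p(b)\le(1-\alpha)/\alpha$, and every $S\subseteq I$ with
$\kappa[S]<1$ is contained in a union of two members of $\D$.
\end{lemma}
\Proof
For $x\in2^I$ let $\varphi_i(x)=(x(i)-p_i)/\sqrt{p_i(1-p_i)}$. The products
$\prod_{i\in b}\varphi_i$, $b\subseteq I$, form an orthonormal basis. Let
$e_b$ be the coefficients of the indicator function of $\D$ in this basis.
Then $e_\emptyset=\alpha$ and $\sum_be_b^2=\alpha$. Put
$\rho_i=(1-p_i)/p_i$ and
$$\kappa(b)=\alpha^{-2}e_b^2\prod_{i\in b}\rho_i\qquad(b\ne\emptyset).$$
Then $\sum_b\kappa(b)p(b)\le\alpha^{-2}(\alpha-\alpha^2)$, as required.

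Suppose that $S$ is not contained in a union of two members of $\D$. The
factor $1-\rho_i\varphi_i(x)\varphi_i(y)$ vanishes when $x(i)=y(i)=0$. So
$$\prod_{i\in S}\big(1-\rho_i\varphi_i(x)\varphi_i(y)\big)=0
\quad\hbox{for all }x,y\in\D.$$
Expand the product, integrate over $\D\times\D$ and divide by $\alpha^2$.
The result is $1+\sum_{\emptyset\ne b\subseteq S}(-1)^{|b|}\kappa(b)=0$, so
$\kappa[S]\ge1$.\QED

Let $(\A_n)$ be tests for $\U$ satisfying (\ref{meas}). The family
$\D_n=\{t\subseteq I_n:t\notin\up{\A_n}\}$ contains $\emptyset$, and its
measure is $\alpha_n=1-\mu_{\hat p}\up{\A_n}>0$. Let $\kappa$ be the sum of
the weights that \ref{li} gives for the families $\D_n$. Then
$$\sum_b\kappa(b)p(b)\le\sum_n\frac{1-\alpha_n}{\alpha_n}<\infty.$$
If $\kappa[X]<\infty$, then for almost all $n$ there are $y_n,z_n\in\D_n$
with $X\cap I_n\subseteq y_n\cup z_n$. The sets $\bigcup_ny_n$ and
$\bigcup_nz_n$ belong to no $\up{\A_n}$, so neither is in $\U$. Since $\U$
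is an ultrafilter, $X\notin\U$.

Thus \ref{expo} applies with $v(b)=p(b)$ and $\theta=1/C$. Let $\lambda$ and
$I_n$ be the resulting weight and blocks. In particular $\lambda[X]=\infty$
for all $X\in\U$. Put
$$Q=\{i:p_i^{1/C}\le\tfrac12\}.$$
We check that $Q\in\U$. For $b$ disjoint from $Q$ we have
$2^{-|b|}\le p(b)^{1/C}$, so the Lebesgue integral of
$X\mapsto\lambda[X\setminus Q]$ is at most $\frac12$. Hence there is $X$ for
which both $\lambda[X\setminus Q]$ and
$\lambda[(\omega\setminus X)\setminus Q]$ are finite. So $\omega\setminus Q$
is a union of two sets that are not in $\U$.

Finally apply \ref{round} in each $I_n\cap Q$ with $s_i=p_i^{1/C}$. We get
families $\G_n$ with $\sum_n\sum_{g\in\G_n}p(g)\le\frac12$. If $X\in\U$,
then $\lambda[X\cap Q\cap I_n]\ge1$ for infinitely many $n$, and
$X\in\up{\G_n}$ for each such $n$.\QED

\section{Filters without explicit tests}

It remains to show that the results of section 2 are sharp. Say that $\F$
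{\em escapes} $\hat p$ if, for every family $\A$ of finite sets with
$\sum_{a\in\A}p(a)<\infty$, some $X\in\F$ contains only finitely many
members of $\A$. Such a filter has no $\hat p$-explicit tests.

The first construction is a quantitative version of Talagrand's example
\ref{tal}. It assumes $\mathfrak p=\mathfrak c$. This means that any family
of fewer than $2^{\aleph_0}$ subsets of a countable set, all of whose finite
intersections are infinite, has an infinite pseudointersection. It follows
from Martin's Axiom, and hence from CH.

\begin{theorem}\label{example}
Assume $\mathfrak p=\mathfrak c$ and suppose that (\ref{decay}) fails. Then
there is a filter that escapes $\hat p$ and is $\mu_{\hat q}$-null for every
$\hat q$ with $q_i\in(0,\frac12]$.
\end{theorem}
\Proof
Let $N(d)=|\{i:p_i\ge1/d\}|$, which may be infinite. For each $n\ge1$ there
are arbitrarily large integers $d$ with $N(d)>16^{d^n}$, since otherwise
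$$\sum_i2^{-p_i^{-(n+1)}}\le\sum_{d\ge2}N(d)\,2^{-(d-1)^{n+1}}<\infty.$$
So we can recursively choose integers $d_n\ge2$ and pairwise disjoint sets
$B_n$ such that, with $m_n=d_n^n$,
$$|B_n|=m_n4^{m_n}\quad\hbox{and}\quad p_i\ge1/d_n\ \hbox{ for }i\in B_n.$$
Divide $B_n$ into $4^{m_n}$ {\em cells} of size $m_n$. Call
$X\subseteq\omega$ {\em large} if for every $j$ there are infinitely many
$n$ such that $X$ has at least $d_n^j$ points in each cell of $B_n$. The set
$\omega$ is large, and largeness is preserved by supersets and by finite
changes.

If all $q_i\le\frac12$, the $\mu_{\hat q}$-probability of meeting every cell
of $B_n$ is at most $(1-2^{-m_n})^{4^{m_n}}\le\exp(-2^{m_n})$. These numbers
are summable, so the large sets form a $\mu_{\hat q}$-null set.

\begin{claim}\label{thin}
If $X$ is large and $\sum_{a\in\A}p(a)<\infty$, then some large
$Y\subseteq X$ contains only finitely many members of $\A$.
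\end{claim}
\Proof
Independently for each $n$ and each cell $e$ of $B_n$, choose a uniformly
random subset of $X\cap e$ of size $\lfloor|X\cap e|/d_n\rfloor$. The union
$Y$ of these sets is always large. A uniformly random $t$-element subset of
a $u$-element set contains $l$ given points with probability at most
$(t/u)^l$. Hence $\Pr(a\subseteq Y)\le p(a)$ for every finite $a$, and the
Borel--Cantelli lemma applies.\QED

Enumerate the families $\A$ with $\sum_{a\in\A}p(a)<\infty$ as $\A^\xi$,
$\xi<\mathfrak c$. We construct a $\subseteq^*$-decreasing sequence of large
sets $X_\xi$ such that $X_\xi$ contains only finitely many members of
$\A^\xi$. By \ref{thin}, it is enough to find at each stage $\xi>0$ a large
set that is almost contained in every $X_\zeta$, $\zeta<\xi$.

Let $Q_{\zeta,j}$ consist of the sets $t$ such that, for some $n$,
$t\subseteq X_\zeta\cap B_n$ and $t$ has at least $d_n^j$ points in each cell
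of $B_n$. The sets $X_\zeta$ are large and $\subseteq^*$-decreasing, so any
finitely many $Q_{\zeta,j}$ have infinite intersection. Let $Q$ be an
infinite pseudointersection of all of them. Then $\bigcup Q$ is large and is
almost contained in each $X_\zeta$.

The filter $\{Z:\exists\xi\ X_\xi\subseteq^*Z\}$ escapes $\hat p$ and
consists of large sets.\QED

\begin{corollary}\label{sharp}
Assume $\mathfrak p=\mathfrak c$.
\begin{enumerate}
\item Every $\mu_{\hat p}$-measurable filter has $\hat p$-explicit tests iff
(\ref{decay}) holds.
\item Let $\eps(m)\ge0$ tend to $0$. For Lebesgue measure, Theorem
\ref{main} becomes false when $\eps$ in (\ref{logeps}) is replaced by
$\eps(|a|)$.
\end{enumerate}
\end{corollary}
\Proof
1) Combine \ref{fast} and \ref{example}.

2) Let $f(m)=\max_{1\le l\le m}(\log2l)^{\eps(l)}$ and
$r_i=\frac12f(2i+2)^{-2}$. The function $f$ is nondecreasing, $f\ge1$, and
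$f(m)=(\log m)^{o(1)}$. So for each $k$ we have $r_i^{-k}\le\log i$ for
large $i$, and (\ref{decay}) fails for $\hat r$. By \ref{example} some
Lebesgue null filter escapes $\hat r$. If $|a|=m$, at least $m/2$ points
$i\in a$ satisfy $2i+2\ge m$. Hence
$$r(a)\le2^{-m}f(m)^{-m}\le2^{-m}(\log2m)^{-\eps(m)m}.$$
Tests for this filter that satisfied the modified (\ref{logeps}) would
therefore be $\hat r$-explicit, which is impossible.\QED

We do not know whether \ref{sharp} is provable in ZFC. However, no
additional axiom is needed to see that the logarithm in \ref{main} cannot be
deleted, even for Borel filters.

\begin{theorem}\label{zfc}
There are a sequence $\hat p$ with $p_i\to0$ and an $F_\sigma$ filter that
escapes $\hat p$. In particular this filter is Lebesgue measurable and has
no explicit tests for the constant sequence $\frac12$.
\end{theorem}
\Proof
The filter is assembled from finite pieces.

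\begin{lemma}\label{game}
For every $k\ge2$ there are a finite set $B$ and a random set
$R\subseteq B$ such that any $k$ possible values of $R$ have a common point,
and $\Pr(a\subseteq R)\le k^{-|a|}$ for all $a\subseteq B$.
\end{lemma}
\Proof
Define integers $m_k,\dots,m_1$, in this order, by $m_j=k^{2M_j}$, where
$M_k=1$ and $M_j=m_{j+1}\cdots m_k$. Identify $m$ with $\{0,\dots,m-1\}$
and let $B=m_1\times\dots\times m_k$. Choose functions
$f_j:m_1\times\dots\times m_{j-1}\to m_j$ independently and uniformly at
random; here $f_1$ is a constant. Put
$$R_j=\{x\in B:x_j=f_j(x_1,\dots,x_{j-1})\},\qquad R=R_1\cup\dots\cup R_k.$$
Given $k$ values of $R$, define $x_1,\dots,x_k$ recursively, computing $x_j$
with the function $f_j$ that belongs to the $j$-th value. The point $x$ lies
in all $k$ sets.

At most $M_j$ points of $R_j$ share their first $j-1$ coordinates. So the
event $b\subseteq R_j$ is either impossible or prescribes at least
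$|b|/M_j$ values of $f_j$. Its probability is at most
$m_j^{-|b|/M_j}=k^{-2|b|}$. Now sum over the $k^{|a|}$ ways of assigning the
points of $a$ to the independent sets $R_1,\dots,R_k$. This gives
$\Pr(a\subseteq R)\le k^{|a|}k^{-2|a|}$.\QED

Identify $\omega$ with the disjoint union of the sets $B^{(k)}$, $k\ge2$,
given by \ref{game}, and let $p_i=1/k$ for $i\in B^{(k)}$. Let $\mathcal K$
be the compact set of all $X$ such that, for each $k$, $X\cap B^{(k)}$ is a
possible value of the corresponding random set $R^{(k)}$. An intersection of
$l$ members of $\mathcal K$ meets $B^{(k)}$ for all $k\ge l$. Hence
$$\F=\bigcup_{l\ge1}\{Z:\exists X_1,\dots,X_l\in\mathcal K\ \
(X_1\cap\dots\cap X_l)\setminus l\subseteq Z\}$$
is a proper filter, and it is a countable union of compact sets. Take the
$R^{(k)}$ independent and let $X$ be their union. Then $X\in\F$, and
$\Pr(a\subseteq X)\le p(a)$ for every finite $a$. By the Borel--Cantelli
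lemma $\F$ escapes $\hat p$. The last assertion follows from
$p(a)\le2^{-|a|}$.\QED

The intersection theorem [Ba, 3.4] concerns filters that are nonmeasurable
for a measure with $p_i\to0$. Theorems \ref{ultra} and \ref{zfc} together
produce such filters in ZFC.

\begin{corollary}
There is a sequence $\hat p$ with $p_i\to0$ for which some ultrafilter is
$\mu_{\hat p}$-nonmeasurable.
\end{corollary}
\Proof
Every ultrafilter extending the filter of \ref{zfc} escapes $\hat p$. By
\ref{ultra} it is not $\mu_{\hat p}$-measurable.\QED

\end{document}
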